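\documentclass[prl,twocolumn,aps,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Se}{S_{\rm eig}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Exact entanglement exponents and breakdown of duality in the disordered long-range hopping model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free fermions with hopping $1/r^a$ in a random potential were found numerically to have a sub-extensive entanglement entropy (EE), $S\sim L^{\gamma(a)}$, with an exponent that appeared to obey the duality $\gamma(a)\simeq\gamma(2-a)$. We prove that for every $a>1$ and every sufficiently strong disorder $W$, the mean EE equals the total hopping across the cut divided by $W$, up to constant factors. Thus $\gamma=2-a$ for $1<a<2$, the EE is logarithmic at $a=2$, and the area law holds for $a>2$. For $0<a<1$ and any $W$ we prove $\gamma\ge(3-2a)/(4-2a)$. The duality is therefore false at strong disorder for all $a<(3-\sqrt3)/2\approx0.634$. These results hold both for typical eigenstates and at long times after a quench. For $1<a<2$ and strong disorder we also prove that the EE rises as $t^{2/a-1}$, up to logarithms.
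\end{abstract}
\maketitle

\paragraph*{Introduction:}
A random potential localizes the single particle states (SPSs) of a short-range chain exponentially. When the hopping decays as $1/r^a$, localized states have algebraic tails and distant sites can resonate \cite{anderson,levitov,mirlin}. For deterministic hopping, the bulk of the spectrum is expected to stay localized even for $a<1$ \cite{burin}, with a tail exponent that is symmetric under $a\to2-a$ \cite{deng,nosov}. Localization has been proved for $a>1$ at strong disorder \cite{am}, and recently for $a>3/2$ at any disorder \cite{js}.

Modak and Nag \cite{mn} studied the many-body consequences numerically. They found that the entanglement entropy (EE) scales as $L^{\gamma(a)}$ with $\gamma<1$, both in typical eigenstates and long after a quench. They reported the duality $\gamma(a)\simeq\gamma(2-a)$, a power-law rise $S\sim t^\alpha$, and a participation ratio (PR) scaling as $L^\beta$. All exponents were obtained from fits.

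The closest analytical work that we know is by Yin \cite{yin}, on power-law random banded matrices. Treating resonant pairs as independent for $a>3/2$, and using large simulations, it finds a post-quench mutual information $\sim L^{2-a}$ and a transition at $a=2$. On the rigorous side, area laws are known when eigenfunction correlators decay fast enough \cite{ps,as,anss}. For eigenstates a power larger than $2$ suffices \cite{as}, which covers our eigenstate area law for $a>2$. These theorems do not reach the sub-extensive regime. What, then, are the exponents, and does the duality survive as $L\to\infty$?

Here we determine the EE up to constant factors for all $a>1$ at strong disorder, and we obtain $\alpha=2/a-1$ for $1<a<2$. We then show that the duality fails. For small $a$, a vanishing fraction of ballistic SPSs carries more entanglement than the duality allows. Complete proofs are given in the Supplemental Material (SM) below.

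\paragraph*{Model:}
We consider model I of Ref.~\cite{mn} on the open chain $\Lambda=\{1,\dots,L\}$, with $L$ even. The Hamiltonian is $\sum_{xy}H_{xy}\hat c^\dagger_x\hat c_y$, where
\begin{equation}
H=V-K,\qquad K_{xy}=|x-y|^{-a},\quad K_{xx}=0 .
\end{equation}
The on-site energies $V_x$ are independent and uniform on $[-W,W]$, and $\E$ is the disorder average. Another normalization of the hopping only rescales $W$ and time. The SPSs are the real normalized eigenvectors $\psi_j$ of $H$, with energies $E_j$. We work at half filling, and quenches start from the state with all even sites occupied.

\section{Entanglement entropy (EE)}
Let $S$ be the von Neumann entropy of the left half $A$, and let $B$ be the right half. The total hopping across the cut is
\begin{equation}
\Phi_a(L)=\sum_{x\in A,\,y\in B}K_{xy}\asymp
\begin{cases}L^{2-a},&1<a<2,\\ \ln L,&a=2,\\ 1,&a>2,\end{cases}
\end{equation}
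where $\asymp$ means equality up to constant factors.

{\it Eigenstate EE:}
Let $\Se$ be the uniform average of $S$ over all half-filled Slater eigenstates, and let $S_{\max}$ be the maximum.

\begin{theorem}\label{t1}
For each $a>1$ there are $W_0,c,C>0$, depending only on $a$, such that for all $W\ge W_0$ and all even $L$,
\begin{equation}\label{main}
c\,\frac{\Phi_a(L)}W\le\E\Se\le\E S_{\max}\le C\,\frac{\Phi_a(L)}W .
\end{equation}
In particular, $\gamma(a)=2-a$ for $1<a<2$.
\end{theorem}

The picture behind Eq.~\eqref{main} is resonance counting \cite{levitov,yin}. Two sites hybridize with probability of order $K_{xy}/W$, and each such pair across the cut contributes an entropy of order one. The difficulty is to show that chains of intermediate resonances do not change the power. The standard fractional moment bound uses moments of order $s$ with $1-s\gtrsim1/W$, and so it loses a power of $L$ at every fixed $W$.

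We avoid this loss by placing absorbing potentials on the two sites. The Green's function between them is a sum of $2\times2$ minors, one for each bond across the cut. Minami's inequality bounds the second moment of each minor, and this gives access to the first moment (SM, Secs.~S2 and S3). The same proof gives Eq.~\eqref{main} for any bipartition of an even number of sites in $\mathbb Z^d$ when $a>d$, with constants depending on $a$ and $d$.

For $a<1$ there is a second source of entanglement.

\begin{theorem}\label{t2}
Let $0<a<1$ and $W>0$. There is $c>0$ such that for all large even $L$, with probability at least $1-1/L$,
\begin{equation}\label{ball}
\Se\ge\frac{c\,L^{\gamma_b}}{(\ln L)^{3/(4-2a)}},\qquad
\gamma_b=\frac{3-2a}{4-2a}.
\end{equation}
\end{theorem}

A plane wave of small momentum $k$ has velocity $v\sim k^{a-2}$, and the golden rule suggests a mean free path $v^2/W^2$. This exceeds $L$ for about $L^{\gamma_b}$ momenta. The count is the familiar perturbative estimate for extended band-edge states \cite{moura,nosov}. In Sec.~S5 we prove that these waves cross the disordered open chain and that they produce the entropy \eqref{ball}.

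For $0<a<1$, Theorem~\ref{t1} gives $\gamma(2-a)=a$. Moreover $\gamma_b>a$ exactly when $2a^2-6a+3>0$. This proves the following statement.

\begin{corollary}
Let $0<a<(3-\sqrt3)/2$ and $W\ge W_0(2-a)$. The ratio of $\E\Se$ at exponent $a$ to $\E\Se$ at exponent $2-a$ is at least $L^{\gamma_b-a-o(1)}$, a positive power of $L$.
\end{corollary}

For example, $\gamma(1/2)\ge2/3$ while $\gamma(3/2)=1/2$, and $\gamma(0.2)\ge13/18$ while $\gamma(1.8)=0.2$. Reference~\cite{mn} regarded the extended SPSs as irrelevant because their fraction vanishes. A sub-extensive entropy, however, must be compared with their number.

A few bottom states were discarded in the eigenstate numerics of Ref.~\cite{mn}. Equation~\eqref{ball} survives if $m$ SPSs are always left empty, provided $m$ is small compared with its right side (Sec.~S1). It says nothing about ensembles from which a fixed fraction of the spectrum is removed.

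{\it Asymptotic EE:}
Let $S(t)$ be the EE after the quench, and let $S_\infty=\lim_{T\to\infty}T^{-1}\int_0^TS(t)\,dt$. All SPSs take part in the dynamics, so there is no choice of ensemble.

\begin{theorem}\label{t3}
Theorems~\ref{t1} and \ref{t2} and the Corollary hold with $\Se$ replaced by $S_\infty$ and $S_{\max}$ replaced by $\sup_tS(t)$.
\end{theorem}

For $a>1$ at strong disorder, this proves the agreement between static and dynamical scaling that was observed in Ref.~\cite{mn}.

{\it Finite time rise:}
A resonant pair at distance $r$ needs a time $r^a$ to become entangled. This suggests replacing $L$ by $t^{1/a}$ in Eq.~\eqref{main}, and the resulting exponent is exact.

\begin{theorem}\label{t4}
Let $1<a<2$ and $W\ge W_0$. There are $c,C,t_0>0$, depending only on $a$ and $W$, such that
\begin{equation}
c\,t^{2/a-1}\le\E S(t)\le C\,t^{2/a-1}\ln^3t
\end{equation}
for $t_0\le t\le L^a/8$. The upper bound holds for all $t\ge t_0$.
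\end{theorem}

The exponent $\alpha=2/a-1$ is largest near $a=1$ and vanishes as $a\to2$, which is the trend seen in Ref.~\cite{mn}. The mean EE reaches the order of its saturation value at $t=L^{a+o(1)}$.

\section{Participation ratio (PR)}
For an eigenstate with occupied set $O$, we take the SPSs as natural orbitals. The PR of Ref.~\cite{mn} is then
${\rm PR}=L\,[2\sum_{j\in O}\sum_x\psi_j(x)^4]^{-1}$.

\begin{proposition}
For $a>1$ and $W\ge W_0$, $\E\max_O{\rm PR}$ is bounded uniformly in $L$.
\end{proposition}

This is a short consequence of standard correlator bounds \cite{am,aizenman}, see Sec.~S3. It shows that $\beta=0$ in this regime, even where the EE grows as a power of $L$. The PR measures a typical SPS, whereas the EE is carried by rare ones.

\begin{table}[t]
\begin{tabular}{c|c|c|c}
Hopping & $\E\Se,\ \E S_\infty$ & $\E S(t)$ & PR\\ \hline
$0<a<1$ & $\ge L^{\gamma_b-o(1)}$ & -- & --\\
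$1<a<2$ & $L^{2-a}/W$ & $t^{2/a-1+o(1)}$ & $L^0$\\
$a=2$ & $(\ln L)/W$ & -- & $L^0$\\
$a>2$ & $1/W$ & bounded & $L^0$\\ \hline
\end{tabular}
\caption{Proved scalings. The first row holds for every $W>0$, and the others for $W\ge W_0(a)$. The PR refers to eigenstates. A dash marks a case not treated here.}
\label{tb}
\end{table}

\paragraph*{Conclusion:}
Table~\ref{tb} collects our results. For $a>1$ at strong disorder, the EE is fixed by the hopping across the cut. For $a<(3-\sqrt3)/2$, the duality of the wave-function tails does not carry over to the EE.

Two questions remain open. First, we have not evaluated $W_0$, so we do not claim that the value $W=20$ used in Ref.~\cite{mn} is covered by Theorem~\ref{t1}. Second, we have no upper bound for $a\le1$. If the localized SPSs contribute $L^a$ for $a<1$, as their dual tails suggest, then $\gamma=\max(a,\gamma_b)$, with a kink at $a=(3-\sqrt3)/2$. We leave this as a conjecture.

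\onecolumngrid
\section{Supplemental Material}

Let $P$ and $N$ be the projectors on $A$ and on the even sites. Put $p_j=\langle\psi_j,P\psi_j\rangle$, $n_j=\langle\psi_j,N\psi_j\rangle$ and $U_t=e^{-iHt}$. We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the Euclidean and operator norms, and $\langle r\rangle=1+|r|$. Define
\[
\mathcal N=\sum_jp_j(1-p_j)\,n_j(1-n_j),\qquad
\mathcal Q=\sum_{x\in A,\,y\in B}\sum_j|\psi_j(x)\psi_j(y)|^{3/2},\qquad
b_p(t)=\|[P,U_t]\|_p .
\]
Constants $c,C$ may change from line to line. They are absolute in Sec.~S1, depend only on $a$ in Secs.~S2 and S3, and may also depend on $W$ in Secs.~S4 and S5.

\section{S1. From the EE to single particle states}

\begin{lemma}\label{l1}
For any fixed real symmetric $K$, almost surely
\[
\Se\ge\mathcal N,\qquad S_\infty\ge\mathcal N,\qquad
S_{\max}+\sup_tS(t)+\sup_tb_2(t)^2\le C\mathcal Q .
\]
\end{lemma}

\begin{proof}
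The gaps $E_j-E_l$ with $j\ne l$ are almost surely distinct, and hence nonzero. Indeed, the product of the differences of all ordered pairs of gaps is a symmetric polynomial in the energies, hence a polynomial in $V$. It does not vanish when $V_x$ is a large multiple of $3^x$.

A Slater state with one-body projector $D$ has $S=\Tr h(PDP)$, where $h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$ \cite{peschel}. Each eigenvalue $\nu\in(0,1)$ of $PDP$ corresponds to two singular values $\varsigma=\sqrt{\nu(1-\nu)}$ of $[P,D]$. We use the standard bounds (cf.~\cite{ps})
\begin{equation}\label{ent}
2\varsigma^2\le h(\nu)\le C\varsigma^2\ln(1/\varsigma)\le C\varsigma^{3/2},
\qquad\text{which give}\qquad
\|[P,D]\|_2^2\le S\le C\|[P,D]\|_{3/2}^{3/2}.
\end{equation}

{\it Eigenstates.} The matrices $PDP$ and $DPD$ have the same nonzero spectrum. Concavity of $h$ gives $S\le\sum_{j\in O}h(p_j)\le C\sum_j[p_j(1-p_j)]^{3/4}\le C\mathcal Q$. In the eigenbasis of $H$ we have $\|[P,D]\|_2^2=2\sum_{j\in O,\,l\notin O}P_{jl}^2$. An ordered pair $j\ne l$ appears in this sum for at least a quarter of the sets $O$. Therefore
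\[
\Se\ge\tfrac12\sum_{j\ne l}P_{jl}^2=\tfrac12\sum_jp_j(1-p_j)\ge\mathcal N .
\]
Removing $m$ indices lowers $\sum_{j\ne l}P_{jl}^2$ by at most $m/2$. This justifies the remark on discarded states in the main text.

{\it Quench.} Here $D_t=U_tNU_t^\dagger$. Since $[P,N]=0$, we have $\|[P,D_t]\|_p\le2b_p(t)$. For $p\le2$ the Schatten norm is at most the entrywise $\ell^p$ norm. By Jensen's inequality, the time average of $|U_t(x,y)|^{3/2}$ is at most $[\sum_j\psi_j(x)^2\psi_j(y)^2]^{3/4}$. Hence the time average of $b_{3/2}^{3/2}$ is at most $2\mathcal Q$.

The function $b_p$ is even and subadditive, so $b_p(t)\le b_p(t')+b_p(t+t')$. Averaging over $t'$ gives $\sup_tb_{3/2}(t)^{3/2}\le C\mathcal Q$. This bounds $S(t)$ by Eq.~\eqref{ent}. It also bounds $b_2(t)^2$, because $\|[P,U_t]\|\le1$.

Finally, $D_t(x,y)=\sum_{jl}e^{-i(E_j-E_l)t}\psi_j(x)N_{jl}\psi_l(y)$. Since the gaps are distinct, the time average of $\|[P,D_t]\|_2^2$ is at least
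\[
\sum_{j\ne l}\big[p_j(1-p_l)+p_l(1-p_j)\big]N_{jl}^2\ \ge\ \sum_jp_j(1-p_j)\sum_{l\ne j}N_{jl}^2=\mathcal N .
\]
Here we used that the bracket is a convex combination of $p_j$ and $1-p_j$.
\end{proof}

Theorems~\ref{t1}--\ref{t3} are thus reduced to bounds on $\mathcal Q$ and $\mathcal N$.

\section{S2. Green's function with two absorbers}

Let $a>1$. We call $K$ {\it admissible} if it is real and symmetric, has zero diagonal, and satisfies $|K_{xy}|\le|x-y|^{-a}$. The bounds of this section are uniform over admissible $K$. Fix $s\in(\frac2{a+1},1)$ and put
\[
\theta(r)=\langle r\rangle^{-as/(2-s)},\qquad\kappa=\frac{W^{-s}}{1-s}.
\]
Both $\theta(r)$ and $\langle r\rangle^{-as}$ are summable. (On $\mathbb Z^d$ one takes $s>2d/(a+d)$.) For every complex $\sigma$ we have $\E|V_x-\sigma|^{-s}\le\kappa$.

Fix $x\ne y$ and $z=E+i\eta$ with $\eta>0$. Let $\tilde H$ be $H$ with both $V_x$ and $V_y$ replaced by $-iW$. Define the complex symmetric matrix $\tilde G$ and its minors by
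\[
\tilde G=(\tilde H-z)^{-1},\qquad
\tilde M_{xy}(u,v)=\tilde G_{xu}\tilde G_{yv}-\tilde G_{xv}\tilde G_{yu}.
\]

\begin{lemma}\label{l2}
For $W\ge W_0(a)$ and $u\ne v$,
\[
\E|\tilde M_{xy}(u,v)|\le CW^{-2}\big[\theta(x-u)\theta(y-v)+\theta(x-v)\theta(y-u)\big].
\]
\end{lemma}

\begin{proof}
{\it Fractional moment.} We use a two-path version of the self-avoiding walk expansion (for one path see, e.g., \cite{dmr}). Let $\mathcal D(X)$ be the principal minor of $\tilde H-z$ on a set $X$. By Jacobi's identity, $\pm\mathcal D(\Lambda)\tilde M_{xy}(u,v)$ is the determinant of $\tilde H-z$ with rows $u,v$ and columns $x,y$ deleted. Each term of that determinant consists of two disjoint paths from $\{x,y\}$ to $\{u,v\}$, together with cycles covering the other sites. Summing over the cycles gives
\[
\tilde M_{xy}(u,v)=\sum_{\mathsf p,\mathsf p'}\pm K(\mathsf p)K(\mathsf p')\,
\frac{\mathcal D(\Lambda\setminus(\mathsf p\cup\mathsf p'))}{\mathcal D(\Lambda)} .
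\]
The paths are self-avoiding and may consist of a single site. The weight $K(\mathsf p)$ is the product of the hoppings along $\mathsf p$.

List the sites of the two paths as $w_1,\dots,w_m$ and delete them in turn. The ratio of minors becomes $\prod_i(\tilde H_{w_iw_i}-\sigma_i)^{-1}$, where $\im\sigma_i>0$ and $\sigma_i$ does not depend on the potentials at $w_1,\dots,w_i$. Take the $s$th power of the modulus and integrate in the order $w_1,w_2,\dots$. Each random site gives at most $\kappa$, and each absorber gives at most $W^{-s}\le\kappa$.

Since $as>1$, we have $\sum_w\langle x-w\rangle^{-as}\langle w-u\rangle^{-as}\le C\langle x-u\rangle^{-as}$. For large $W$, the paths from $x$ to $u$ therefore contribute at most $\kappa\sum_{n\ge0}(C\kappa)^n\langle x-u\rangle^{-as}\le2\kappa\langle x-u\rangle^{-as}$. Using $|\sum Z_i|^s\le\sum|Z_i|^s$ and then dropping disjointness, we obtain
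\begin{equation}\label{fm2}
\E|W^2\tilde M_{xy}(u,v)|^s\le C\big[\langle x-u\rangle^{-as}\langle y-v\rangle^{-as}+\langle x-v\rangle^{-as}\langle y-u\rangle^{-as}\big].
\end{equation}
With one path and no absorbers, the same argument gives the Aizenman--Molchanov bound \cite{am} for the Green's function $G'$ of any subset of the chain:
\begin{equation}\label{fm1}
\E|G'_{uv}|^s\le2\kappa\langle u-v\rangle^{-as}.
\end{equation}
By Fatou's lemma it also holds at real energies.

{\it Second moment.} Let $\Pi$ project on $\{x,y\}$. Then $\im\tilde G=\tilde G^\dagger(\eta+W\Pi)\tilde G\ge W\tilde G^\dagger\Pi\tilde G$. Restricting to $\{u,v\}$ and taking determinants gives
\[
W^2|\tilde M_{xy}(u,v)|^2\le\det\,(\im\tilde G)|_{\{u,v\}} .
\]
Minami's lemma \cite{minami,gv} states that every complex symmetric $2\times2$ matrix $Y$ with $\im Y>0$ satisfies
\[
\iint_{\mathbb R^2}\det\im\,[\operatorname{diag}(v_1,v_2)-Y]^{-1}dv_1dv_2\le\pi^2 .
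\]
If $\{u,v\}$ is disjoint from $\{x,y\}$, the Schur complement formula puts $\tilde G|_{\{u,v\}}$ in this form, with $Y$ independent of $V_u,V_v$. The mean determinant is then at most $\pi^2/(4W^2)$. Otherwise we bound the determinant by $\im\tilde G_{uu}\,\im\tilde G_{vv}$. A factor at an absorber is at most $1/W$, and a factor at a random site has mean at most $\pi/(2W)$. In all cases $\E|W^2\tilde M_{xy}(u,v)|^2\le C$.

The lemma follows from this bound, Eq.~\eqref{fm2}, and H\"older's inequality
\begin{equation}\label{holder}
\E|Z|\le(\E|Z|^s)^{1/(2-s)}(\E|Z|^2)^{(1-s)/(2-s)} .\qedhere
\end{equation}
\end{proof}

Now let $x\in A$ and $y\in B$. The $(x,y)$ entry of the identity $[P,\tilde G]=\tilde G[P,K]\tilde G$ reads
\begin{equation}\label{wr}
\tilde G_{xy}=\sum_{u\in A,\,v\in B}K_{uv}\,\tilde M_{xy}(u,v).
\end{equation}
Since $\theta$ is summable, Lemma~\ref{l2} yields
\begin{equation}\label{cut}
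\sum_{x\in A,\,y\in B}\E|\tilde G_{xy}|\le\frac C{W^2}\sum_{u\in A,\,v\in B}|K_{uv}| .
\end{equation}
Each term on the left has its own absorbers, at $x$ and $y$. By Fatou's lemma, Eq.~\eqref{cut} also holds at real energies.

\section{S3. Counting shared states: proof of Theorems 1 and 3 for $a>1$}

{\it A two-site formula.}
Fix $x\ne y$ and let $H'$ be $H$ with these two sites deleted. For real $E$ outside the spectrum of $H'$, let $G'=(H'-E)^{-1}$, extended by zero. Set
\[
\phi_x=\delta_x+G'K\delta_x,\qquad\sigma_x=E+(KG'K)_{xx},\qquad\tau=K_{xy}+(KG'K)_{xy},
\]
and define $\phi_y,\sigma_y$ likewise. None of these depends on $V_x$ or $V_y$. They satisfy
\begin{equation}\label{two}
(H-E)\phi_x=(V_x-\sigma_x)\delta_x-\tau\delta_y,\qquad
(H-E)\phi_y=(V_y-\sigma_y)\delta_y-\tau\delta_x .
\end{equation}
An eigenvector with energy $E$ and ratio $\mu=\psi(y)/\psi(x)\ne0$ is a multiple of $\phi=\phi_x+\mu\phi_y$. It exists exactly when
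\begin{equation}\label{cv}
V_x=\sigma_x+\tau\mu,\qquad V_y=\sigma_y+\tau/\mu .
\end{equation}

We change variables from $(V_x,V_y)$ to $(E,\mu)$, in the spirit of Ref.~\cite{ks}. We have $\partial_E\sigma_x=\|\phi_x\|^2$, $\partial_E\sigma_y=\|\phi_y\|^2$ and $\partial_E\tau=\langle\phi_x,\phi_y\rangle$. The Jacobian of Eq.~\eqref{cv} thus has modulus $|\tau|\,\|\phi\|^2/\mu^2$, while $\psi(x)^2=\|\phi\|^{-2}$. Let $F\ge0$ be an even function of $\psi$ that vanishes when $\psi(x)\psi(y)=0$. The area formula gives
\begin{equation}\label{palm}
\E\sum_j\psi_j(x)^2F(\psi_j)=\frac1{4W^2}\,\E\iint\frac{|\tau|}{\mu^2}\,F\Big(\frac\phi{\|\phi\|}\Big)\,I\,d\mu\,dE ,
\end{equation}
where $I$ is the indicator that both values in Eq.~\eqref{cv} lie in $[-W,W]$.

The finitely many excluded energies do not contribute. Indeed, for fixed $E$ and fixed other potentials, at most one value of $V_x$ admits an eigenvector with $\psi(x)\ne0$. We take $W_0\ge\sup_L\|K\|$, so that $I=0$ for $|E|>2W$.

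{\it Upper bound.}
By the Schur complement formula, $\tilde G_{xy}=\tau/\Delta$ with $\Delta=(iW+\sigma_x)(iW+\sigma_y)-\tau^2$. When $I=1$, substituting Eq.~\eqref{cv} cancels the term $\tau^2$ and gives
\[
|\Delta|\le2W^2+\sqrt2\,W|\tau|\,(|\mu|+|\mu|^{-1}).
\]
Also $|\psi(x)\psi(y)|^{3/2}\le\psi(x)^2|\mu|\,m(\mu)$, where $m(\mu)=\min(|\mu|,|\mu|^{-1})^{1/2}\le1$. For $F=|\mu|\,m(\mu)$, the $\mu$ integral in Eq.~\eqref{palm} equals
\[
|\tilde G_{xy}|\int|\Delta|\,m(\mu)\,I\,\frac{d\mu}{|\mu|}
\le|\tilde G_{xy}|\Big[16W^2+\sqrt2\,W\int\Big(|\tau|+\frac{|\tau|}{\mu^2}\Big)I\,d\mu\Big]
\le CW^2|\tilde G_{xy}| .
\]
In the last step, $|\tau|\,d\mu=|dV_x|$ and $|\tau|\mu^{-2}d\mu=|dV_y|$ each integrate to at most $2W$. Integrating over $|E|\le2W$ and using Eq.~\eqref{cut}, we find for every admissible $K$
\begin{equation}\label{Q}
\E\mathcal Q\le\frac CW\sum_{u\in A,\,v\in B}|K_{uv}| .
\end{equation}

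{\it Lower bound.}
Now let $K_{xy}=|x-y|^{-a}$, and let $\varepsilon\le1/10$ be a small absolute constant, fixed in Sec.~S4. Let $\mathcal G_E$ be the event that each of
\[
\|\phi_x-\delta_x\|,\quad\|\phi_y-\delta_y\|,\quad|\sigma_x-E|,\quad|\sigma_y-E|,\quad|\tau/K_{xy}-1|
\]
is at most $\varepsilon$. By Eq.~\eqref{fm1} and the convolution bound, each of these five quantities has $s$th moment at most $C\kappa$. For $W_0$ large, Markov's inequality gives $\mathbb P(\mathcal G_E)\ge1/2$.

Suppose that $\mathcal G_E$ holds, $|E|\le W/2$ and $1\le\mu\le2$. Then $I=1$ (for $W\ge6$) and $\|\phi\|^2\le6$. Equation~\eqref{palm} therefore gives
\[
\E\,\#\{j:\ \psi_j(x)^2\ge\tfrac16,\ \psi_j(y)^2\ge\tfrac16\}\ge cK_{xy}/W .
\]
If $x\in A$, $y\in B$ and $y-x$ is odd, such a state has $p_j,n_j\in[\frac16,\frac56]$. One state is counted by at most nine such pairs. There are $\min(r,L-r)$ pairs across the cut at distance $r$, so odd distances carry at least a third of $\Phi_a(L)$. Hence $\E\mathcal N\ge c\,\Phi_a(L)/W$.

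Together with Eq.~\eqref{Q} and Lemma~\ref{l1}, this proves Theorem~\ref{t1} and its counterpart in Theorem~\ref{t3}. For $\Se$ only $p_j$ is needed, so parity and the position of the cut play no role there.

{\it Proof of the Proposition.}
Take $F=|\mu|^s$ in Eq.~\eqref{palm}, with $\mu=\tau/(V_y-\sigma_y)$ and $|\tau|\mu^{-2}d\mu=|dV_y|$. This gives
\[
\E\sum_j\psi_j(x)^2|\mu_j|^s\le2\kappa\sup_E\E|\tau|^s\le C\langle x-y\rangle^{-as}.
\]
Since $\sum_j\psi_j(x)^2\mu_j^2\le1$, H\"older's inequality as in Eq.~\eqref{holder} gives the usual correlator bound $\E\sum_j|\psi_j(x)\psi_j(y)|\le C\theta(x-y)$. A unit vector satisfies $\sum_x\psi(x)^4\ge(\sum_x|\psi(x)|)^{-2}$. Comparing harmonic and arithmetic means, we get ${\rm PR}\le\frac2L\sum_j\sum_{x,y}|\psi_j(x)\psi_j(y)|$ for every $O$. The right side has bounded mean. \hfill$\square$

\section{S4. Finite time rise: proof of Theorem 4}

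{\it Lower bound.}
Consider pairs $x\in A$, $y\in B$ with $y-x$ odd and $\frac12\le tK_{xy}\le1$. For $t_0\le t\le L^a/8$ there are at least $c\,t^{2/a}$ of them. For such a pair and $|E|\le W/2$, the event
\[
\mathcal F_E=\mathcal G_E\cap\{|V_x-\sigma_x|\le\varepsilon K_{xy},\ |V_y-\sigma_y|\le\varepsilon K_{xy}\}
\]
has probability at least $\frac12(\varepsilon K_{xy}/W)^2$.

On $\mathcal F_E$, Eq.~\eqref{two} gives $\|(H-E)\phi_x\|\le2K_{xy}$. If $\mathcal F_E$ and $\mathcal F_{E'}$ both occur, the two vectors $\phi_x$ have overlap at least $1/2$, so $|E-E'|\le CK_{xy}$. The set of energies at which $\mathcal F_E$ occurs thus has measure at most $CK_{xy}$, and its mean measure is at least $cK_{xy}^2/W$. It is therefore nonempty with probability at least $cK_{xy}/W$.

On $\mathcal F_E$, Eq.~\eqref{two} also gives $\|(H-E\pm K_{xy})(\phi_x\pm\phi_y)\|=O(\varepsilon K_{xy})$, with an absolute constant. Hence
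\[
U_{-t}(\delta_x\pm\delta_y)=e^{i(E\mp K_{xy})t}(\delta_x\pm\delta_y)+O(\varepsilon).
\]
Exactly one of $x,y$ is even, so
\[
|D_t(x,y)|=|\langle U_{-t}\delta_x,NU_{-t}\delta_y\rangle|=\tfrac12|\sin(2tK_{xy})|+O(\varepsilon).
\]
We fix $\varepsilon$ so that this is at least $1/4$. Summing over the pairs in Eq.~\eqref{ent} gives $\E S(t)\ge c\,t^{2/a-1}$.

{\it Upper bound.}
Put $\eta=1/t$ and $R=t^{1/a}$. We delete the long bonds across the cut and restore them in rank-two steps.

{\it Step 1: removing the absorbers.} For admissible $K$, let $M_{xy}(u,v)$ be the minor of $G=(H-z)^{-1}$ that corresponds to $\tilde M_{xy}(u,v)$. The numerator in Jacobi's identity contains neither $V_x$ nor $V_y$. Replacing these two potentials in turn gives
\[
|M_{xy}(u,v)|=|\tilde M_{xy}(u,v)|\;\frac{|iW+\sigma_1|}{|V_x-\sigma_1|}\;\frac{|iW+\sigma_2|}{|V_y-\sigma_2|}.
\]
Here $\im\sigma_i\ge\eta$, $\sigma_1$ is independent of $V_x$, and $\sigma_2$ is independent of $V_x$ and $V_y$. Averaging over $V_x$ and then $V_y$ costs a factor $C\ln t$ each time. So Lemma~\ref{l2} holds for $M$ with an extra factor $C\ln^2t$. The identity \eqref{wr} also holds for $G$ and $M$.

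{\it Step 2: decomposing the long bonds.} For $u\in A$ and $v\in B$, let $\xi$ and $\zeta$ be their distances from the midpoint $(L+1)/2$. Let $K^0$ be $K$ without the bonds across the cut that have $\max(\xi,\zeta)>R$. The deleted bonds are partitioned into the rectangles $\{\ell<\xi\le2\ell,\ \zeta\le2\ell\}$ and $\{\ell<\zeta\le2\ell,\ \xi\le\ell\}$, with $\ell=R,2R,4R,\dots$. On a rectangle of the first kind,
\[
(\xi+\zeta)^{-a}=\sum_{m\ge0}\binom{a+m-1}m\frac{(2\ell-\zeta)^m}{(2\ell+\xi)^{a+m}} .
\]
On the second kind we exchange $\xi$ and $\zeta$.

Thus $K-K^0$ is a sum of terms $\lambda(fg^T+gf^T)$ with $0<\lambda\le C(3/4)^m\ell^{1-a}$ and $0\le f,g\le\ell^{-1/2}$. The vectors $f$ and $g$ are supported in $A$ and $B$ respectively, within distance $2\ell$ of the midpoint. All terms are entrywise nonnegative, so adding them to $K^0$ one at a time preserves admissibility.

{\it Step 3: one rank-two term.} Let $G$ and $G_+$ be the resolvents before and after adding one term. Let $\mathsf B$ have columns $f,g$, and let $F=\mathsf B^TG\mathsf B$. Then $G_+-G=G\,\mathsf B\,\mathsf T\,\mathsf B^TG$, where
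\[
\mathsf T=\frac\lambda{(1-\lambda F_{12})^2-\lambda^2F_{11}F_{22}}
\begin{pmatrix}\lambda F_{22}&1-\lambda F_{12}\\1-\lambda F_{12}&\lambda F_{11}\end{pmatrix}.
\]
We have $\eta\|Gf\|^2=\im F_{11}\le|F_{11}|$, and likewise $\eta\|Gg\|^2\le|F_{22}|$. Put $w=\lambda^2|F_{11}F_{22}|+\lambda|F_{12}|$. If $w\le1/4$, the formula gives $\eta^2\|G_+-G\|_2^2\le Cw$. In every case $\eta^2\|G_+-G\|_2^2\le8$, because the difference has rank at most two. Since $F_{11}F_{22}=\det F+F_{12}^2$,
\begin{equation}\label{step}
\eta^2\|G_+-G\|_2^2\le C\min(1,w)\le C\big(\lambda^2|\det F|+\lambda|F_{12}|\big).
\end{equation}

Now $\det F=\sum f(x)g(y)f(u)g(v)M_{xy}(u,v)$, so Step 1 gives $\E|\det F|\le C\ln^2t$. Let $\Theta(u)$ be the sum of $\theta(x-u)$ over all $x$ within $2\ell$ of the midpoint. Then $\Theta\le C$ and $\sum_u\Theta(u)\le C\ell$. Equation~\eqref{wr} gives
\[
\E|F_{12}|\le\frac{C\ln^2t}\ell\sum_{u\in A,\,v\in B}\frac{\Theta(u)\Theta(v)}{|u-v|^a}\le C\ell^{1-a}\ln^2t ,
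\]
because the ranges $|u-v|\le\ell$ and $|u-v|>\ell$ each contribute at most $C\ell^{2-a}$ to the sum. The mean of Eq.~\eqref{step} is therefore at most $C(3/4)^m\ell^{2-2a}\ln^2t$.

{\it Step 4: summation.} Let $G,U$ now refer to the full model, and $G^0,U^0$ to $K^0$. Summing over $m$ and $\ell$ with Minkowski's inequality gives, for every $E$,
\[
\E\|G-G^0\|_2^2\le Ct^2R^{2-2a}\ln^2t .
\]
For $|E|>3W$ we use instead $\|G-G^0\|_2\le CE^{-2}\|K-K^0\|_2\le CE^{-2}R^{1-a}$. Plancherel's theorem and $t=R^a$ then give
\[
\frac1t\int_0^t\E\|U_{t'}-U^0_{t'}\|_2^2\,dt'\le\frac Ct\int\E\|G-G^0\|_2^2\,dE\le CR^{2-a}\ln^2t .
\]
Lemma~\ref{l1} and Eq.~\eqref{Q}, applied to $K^0$, give $\E\sup_{t'}\|[P,U^0_{t'}]\|_2^2\le CR^{2-a}$. By subadditivity, $b_2(t)^2\le\frac4t\int_0^tb_2(t')^2dt'$. Hence $\E\,b_2(t)^2\le CR^{2-a}\ln^2t$.

It remains to pass to the entropy. The matrix $(\xi+\zeta)^{-a}$ is positive semidefinite, being a Laplace transform of a positive measure, and its trace is bounded. Therefore $b_1(t)\le t\|[P,K]\|_1\le Ct$. Splitting the singular values in Eq.~\eqref{ent} at $\varsigma=t^{-2}$, we get
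\[
S(t)\le Cb_2(t)^2\ln t+Cb_1(t)/t .
\]
So $\E S(t)\le Ct^{2/a-1}\ln^3t$. \hfill$\square$

\section{S5. Ballistic states: proof of Theorems 2 and 3 for $a<1$}

The clean dispersion $\cE(q)=-2\sum_{n\ge1}n^{-a}\cos nq$ is even, periodic and integrable. By the expansion of the polylogarithm \cite{dlmf}, $\cE(q)+c_a|q|^{a-1}$ is analytic for $|q|<2\pi$, where $c_a=2\Gamma(1-a)\sin(\pi a/2)>0$.

Momenta $q$ range over $\frac{2\pi}L\mathbb Z\cap(-\pi,\pi]$. The vectors $e_q(x)=L^{-1/2}e^{iqx}$ form an orthonormal basis, and hats on vectors denote coefficients in this basis. For a large constant $J$, define $\delta$, $v$, $k_0$ and $\omega$ by
\[
\delta=\sqrt{\frac{\ln L}L},\qquad v=JL\delta\ln L,\qquad c_a(1-a)k_0^{a-2}=v,\qquad\omega=k_0^{a-1}\asymp vk_0 .
\]
Both $\omega$ and $Lk_0$ grow as positive powers of $L$. For fixed $J$, $Lk_0$ is proportional to the right side of Eq.~\eqref{ball}. By Lemma~\ref{l1} it suffices to prove $\mathcal N\ge cLk_0$. Below, $c$ and $C$ do not depend on $J$, and $L$ is large given $J$.

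Let $\mathcal K$ be the set of momenta in $[k_0,1.1k_0]$. It has at least $cLk_0$ elements. All estimates are uniform in $k\in\mathcal K$. The form of $\cE$ gives $v_k:=\cE'(k)\in[0.8v,1.01v]$ and
\begin{equation}\label{den}
|\cE(q)-\cE(k)|\ge c\times
\begin{cases}|q|^{a-1},&0<|q|\le k_0/2,\\ v\,\big||q|-k\big|,&0<|q|\le3k_0,\\ \omega,&2k_0\le|q|\le\pi.\end{cases}
\end{equation}
We first construct plane waves dressed by the disorder.

\begin{lemma}\label{l3}
With probability at least $1-1/L$, for every $k\in\mathcal K$ there are a real $E$ with $|E-\cE(k)|\le2W$ and a vector $\Psi$ with the following properties. Its coefficients satisfy $\hat\Psi(k)=1$, $\hat\Psi(0)=\hat\Psi(-k)=0$, and
\[
|\hat\Psi(q)|\le\frac{C\delta}{|\cE(q)-\cE(k)|}\qquad(q\ne0,\pm k).
\]
The residual $\varrho=\sum_{q\ne0}(\cE(q)-E)\hat\Psi(q)e_q+V\Psi$ satisfies $\|\varrho\|\le C\delta$.
\end{lemma}

\begin{proof}
{\it Large momenta.} Let $\varphi(q)\in[0,1]$ be a fixed smooth even function of $q/k_0$, equal to $1$ for $|q|\le2k_0$ and to $0$ for $|q|\ge3k_0$. For $|E-\cE(k)|\le2W$, let $\cR$ be the real symmetric circulant matrix with symbol
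\[
\hat\cR(q)=\frac{1-\varphi(q)}{\cE(q)-E}.
\]
This symbol is smooth on the circle and vanishes for $|q|\le2k_0$. By Eq.~\eqref{den}, $|\hat\cR^{(n)}(q)|\le C\omega^{-1}|q|^{-n}$ for $n\le3$. Integrating by parts, we see that its Fourier coefficient at $x$ is at most $C\omega^{-1}\min(1,|x|^{-1}\ln L,k_0^{-2}|x|^{-3})$.

Let $d_L$ be the distance modulo $L$, and define the submultiplicative norm
\[
\|Y\|_*=\max_x\sum_y(1+k_0d_L(x,y))|Y_{xy}| .
\]
Then $\|\cR\|_*\le C\omega^{-1}\ln^2L\to0$. By the Neumann series, $\|(1+\cR V)^{-1}\|_*\le2$ for every realization. The matrix $\Sigma=V(1+\cR V)^{-1}$ is real symmetric, and $\|\Sigma\|_*\le2W$.

{\it Mean of $\Sigma$.} The matrix $\E\Sigma$ is circulant. Its symbol $\bar\Sigma$ is real, even and continuous in $E$. The bound on $\|\Sigma\|_*$ gives $|\bar\Sigma|\le2W$ and $|\bar\Sigma(q)-\bar\Sigma(k)|\le2W\big||q|-k\big|/k_0$. By the intermediate value theorem there is a nonrandom $E$ with $E=\cE(k)+\bar\Sigma(k)$. We fix this $E$ and put
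\[
d(q)=\cE(q)-E+\varphi(q)\bar\Sigma(q).
\]
Then $d(\pm k)=0$. Since $vk_0\asymp\omega\to\infty$, the two bounds on $\bar\Sigma$ and Eq.~\eqref{den} give $|d(q)|\ge\frac12|\cE(q)-\cE(k)|$.

{\it Fluctuation of $\Sigma$.} Let $X=\Sigma-\E\Sigma$. We have $\partial\Sigma/\partial V_x=(1+V\cR)^{-1}\delta_x\delta_x^T(1+\cR V)^{-1}$, and all entries of $(1+\cR V)^{-1}e_q$ have modulus at most $2L^{-1/2}$. Changing one $V_x$ thus changes $\langle e_q,\Sigma e_{q'}\rangle$ by at most $8W/L$. McDiarmid's inequality \cite{mcd}, applied to the real and imaginary parts, gives
\[
\mathbb P(|\langle e_q,Xe_{q'}\rangle|>y)\le4e^{-cLy^2}.
\]
Take a union bound over the at most $L^3$ triples $(k,q,q')$. With probability at least $1-1/L$, all these matrix elements have modulus at most $C\delta$. We work on this event.

{\it Small momenta.} We solve for a vector $w$ with $\hat w(k)=1$, $\hat w(0)=\hat w(-k)=0$ and
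\[
\hat w(q)=-\frac{\varphi(q)}{d(q)}\,\widehat{Xw}(q)\qquad(q\ne0,\pm k).
\]
By Eq.~\eqref{den}, $\sum_{q\ne0,\pm k}\varphi(q)/|d(q)|\le CL\ln L/v$. The right side is therefore a contraction in the $\ell^1$ norm of $\hat w$, with constant $C\delta L\ln L/v=C/J\le\frac12$. The solution has $\sum_q|\hat w(q)|\le2$, so $|\widehat{Xw}(q)|\le C\delta$ for every $q$.

Set $\Psi=(1+\cR V)^{-1}w$. Then $V\Psi=\Sigma w$ and
\[
\hat\Psi=\hat w-\hat\cR\,(\bar\Sigma\hat w+\widehat{Xw}),
\]
which gives the stated values and bounds for $\hat\Psi$. For $q\ne0$ the residual is $\hat\varrho=d\,\hat w+\varphi\,\widehat{Xw}$, and $\hat\varrho(0)=\widehat{Xw}(0)$. It vanishes except at $q=0,\pm k$, where it is $O(\delta)$.
\end{proof}

Lemma~\ref{l3} and Eq.~\eqref{den} imply
\begin{equation}\label{sums}
\|\Psi-e_k\|^2\le C\delta^2\Big(\frac{L^2}{v^2}+\frac L{\omega^2}\Big)=o(1),\qquad
\frac1L\sum_{q\ne0,k}|q|^{a-2}|\hat\Psi(q)|\le C\delta\ln L=\frac{Cv}{JL}.
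\end{equation}
For the second bound, the ranges $|q|\le k_0/2$, $k_0/2<|q|<2k_0$ and $|q|\ge2k_0$ contribute at most $C\delta$ times
\[
\sum\frac1{L|q|}\le C\ln L,\qquad\sum\frac1{L\,||q|-k|}\le C\ln L,\qquad\frac1{\omega L}\sum|q|^{a-2}\le C,
\]
respectively.

{\it Wave packets on the open chain.}
Fix a real smooth function $\chi$ supported in $[0.3,0.4]$ with $\int\chi^2=1$, and let $\hat\chi$ be its Fourier transform on $\mathbb R$. Put $T=0.4L/v$ and $g_t(x)=\chi((x-v_kt)/L)$. For $0\le t\le T$ the envelope $g_t$ is supported inside the chain. It starts in $A$ and ends in $B$.

On $g_te_q$ the matrix $K$ therefore acts as the convolution on $\mathbb Z$. For $q\ne0$ and $x\in\Lambda$,
\begin{align}
-K(g_te_q)(x)&=e_q(x)\int_{\mathbb R}\cE\Big(q+\frac pL\Big)\hat\chi(p)\,e^{ip(x-v_kt)/L}\frac{dp}{2\pi}\nonumber\\
&=e_q(x)\Big[\cE(q)g_t(x)-i\cE'(q)\,\partial_xg_t(x)+O(L^{-2}|q|^{a-3})\Big].\label{env}
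\end{align}
To obtain the error term, use Taylor's theorem for $|p|\le L|q|/2$. For larger $|p|$, note that $|\cE(q+p/L)|$ integrates to at most $CL^{1-a}$ over any unit interval of $p$, and that the Taylor polynomial is at most $CL^{1-a}\langle p\rangle$. The rapid decay of $\hat\chi$ bounds this part by $CL^{1-a}(L|q|)^{-3}\le CL^{-2}|q|^{a-3}$.

Expand $\Psi$ in plane waves and apply Eq.~\eqref{env} to $(H-E)g_t\Psi$. The terms containing $\cE(q)g_t$ combine with the potential to give $g_t\varrho$. For $q=k$, the derivative term equals $i(\partial_tg_t)e_k$, and the error has norm at most $Cv/(L^2k_0)=o(v/L)$. For $q\ne k$, the derivative and error terms have norm at most $C|q|^{a-2}/L$, and we sum them with Eq.~\eqref{sums}. Finally, $\|(\partial_tg_t)(\Psi-e_k)\|=o(v/L)$. Altogether,
\[
\|(i\partial_t-H+E)\,g_t\Psi\|\le\Big(\frac CJ+o(1)\Big)\frac vL .
\]
Duhamel's formula and Eq.~\eqref{sums} now give
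\begin{equation}\label{cross}
\|U_T\,g_0e_k-e^{-iET}g_Te_k\|\le C/J+o(1).
\end{equation}

{\it From transport to entropy.}
Let $\Omega$ be the spectral projector of $H$ on $(-\infty,-\sqrt\omega\,]$. We have $E\le-c\,\omega$ and $\|(H-E)g_0\Psi\|\le Cv/L=o(1)$. Hence $\|(1-\Omega)g_0e_k\|=o(1)$. Also $\|g_Te_k\|\to1$. For a large fixed $J$, Eq.~\eqref{cross} gives
\[
\|(1-P)U_T\Omega P\,g_0e_k\|\ge\tfrac12\qquad\text{for all }k\in\mathcal K .
\]
The $e_k$ are orthonormal, and $g_0$ is bounded and independent of $k$. Writing $U_T\Omega=f(H)$, we obtain
\[
cLk_0\le\|[P,f(H)]\|_2^2=\sum_{j\ne l}P_{jl}^2\,|f(E_j)-f(E_l)|^2\le4\sum_{E_j\le-\sqrt\omega}p_j(1-p_j).
\]

It remains to control $n_j$ for these states. Let $\nabla\psi(x)=\psi(x+1)-\psi(x)$ for $1\le x<L$. The kernel of $\nabla K$ is absolutely summable, uniformly in $L$. The eigenvalue equation therefore gives $\|\nabla\psi_j\|\le C/|E_j|$. For $E_j\le-\sqrt\omega$ it follows that
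\[
|2n_j-1|=\Big|\sum_{i=1}^{L/2}\big[\psi_j(2i)^2-\psi_j(2i-1)^2\big]\Big|\le\sqrt2\,\|\nabla\psi_j\|=o(1).
\]
Thus $\mathcal N\ge cLk_0$ with probability at least $1-1/L$. By Lemma~\ref{l1}, this proves Theorem~\ref{t2} and the remaining part of Theorem~\ref{t3}. \hfill$\square$

\end{document}
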